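\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\ZZ{\mathcal{Z}}

\title[Four-digit spectral self-similar measures]{A short proof of the classification of four-digit spectral self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An, He and Lai determined the weights, the contraction ratio and the digits of every spectral self-similar measure on the line generated by four maps with a common ratio $0<\rho<1$. We give a short, self-contained proof of their theorem. One application of Parseval's identity produces three points of the spectrum whose differences are zeros only of prescribed factors of the Fourier transform. These triangles give the rationality of the digits and of the ratio, and all the $2$-adic conditions.
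\end{abstract}

\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on $\R$ is {\it spectral} if $L^2(\mu)$ has an orthonormal basis $\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$. The set $\Lambda$ is then a {\it spectrum}. The subject began with Fuglede's work \cite{F1974} on Lebesgue measure restricted to a set, and the first singular continuous example is due to Jorgensen and Pedersen \cite{JP1998}. Their example belongs to the following family. Take $0<\rho<1$, a finite set $\D\subset\R$ and a probability vector ${\bf p}=(p_d)_{d\in\D}$ with positive entries. The {\it self-similar measure} $\mu=\mu_{\rho,\D,{\bf p}}$ is the probability measure determined by
$$
\mu=\sum_{d\in\D}p_d\,\mu\circ\phi_d^{-1},\qquad \phi_d(x)=\rho(x+d).
$$

{\bf (Qu):} What does the spectrality of $\mu_{\rho,\D,{\bf p}}$ force on $\rho$, $\D$ and ${\bf p}$?

\medskip

Let $N\ge2$ be an integer and let $\B,\LL\subset\Z$ be finite sets of the same size. Then $(N,\B,\LL)$ is a {\it Hadamard triple} if $\sum_{x\in\B}e^{2\pi i x(l-l')/N}=0$ for all distinct $l,l'\in\LL$. {\L}aba and Wang \cite{LW2002} proved that such a triple generates a spectral measure, and they conjectured an answer to (Qu). An and Lai \cite{AL2023} extended their theorem to the following triples.

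\begin{Def}\label{def-product}
Let $k\ge0$. We call $(N,{\mathcal C},\LL_1\oplus\LL_2)$ a {\it product-form Hadamard triple} (with exponent $k$) if ${\mathcal C}=\bigcup_{x\in\A}(x+N^k\B_x)$, where $(N,\A,\LL_1)$, $(N,\B_x,\LL_2)$ and $(N,\A\oplus\B_x,\LL_1\oplus\LL_2)$ are Hadamard triples for every $x\in\A$.
\end{Def}

The {\it modified {\L}aba-Wang conjecture} of An, He and Lai \cite{AHL2023} predicts three things for a spectral $\mu_{\rho,\D,{\bf p}}$. The weights are equal. The ratio is $1/N$ for an integer $N$. Finally, for some rescaling ${\mathcal C}\subset\Z$ of $\D$ and some $n\ge1$, the set ${\mathcal C}+N{\mathcal C}+\dots+N^{n-1}{\mathcal C}$ is the digit set of a product-form Hadamard triple with base $N^n$ and exponent one. The main theorem of \cite{AHL2023} settles the case of four digits.

\subsection{A review of the known proofs.}
The proof in \cite{AHL2023} rests on three earlier theorems: that of Deng and Chen \cite{DC2021} on the weights, that of Hu and Lau \cite{HL2008} on infinite orthogonal sets, and that of An and Wang \cite{AW2021} on the contraction ratio, which builds on \cite{D2012,DHL2014}. Irrational digits are excluded by a case analysis that uses Ramsey's theorem. A second case analysis treats integer digits.

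Part of this has since been done in greater generality. Lu \cite{Lu2026} proved that $\rho^{-1}$ is an integer whenever the digits are integers. Li \cite{Li2026} proved, for arbitrary real digits, that $\rho^{-1}$ is an integer and the digit differences are commensurable. An, Liu and Wei \cite{ALW2026} independently reached the same conclusion when the zeros of the mask function lie in finitely many lattices. The shortest route to the four-digit theorem that we know in the literature therefore combines the Deng-Chen theorem, Li's theorem and the case analysis of \cite[Section 4]{AHL2023}.

\subsection{Main result.}
We prove the following theorem without appeal to any of these results.

\begin{theorem}[An, He and Lai {\cite[Theorem 1.7]{AHL2023}}]\label{main}
Let $0\in\D\subset[0,\infty)$ with $\#\D=4$, and let $0<\rho<1$. If $\mu_{\rho,\D,{\bf p}}$ is spectral, then
\begin{enumerate}
\item[(i)] $p_d=1/4$ for all $d\in\D$;
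\item[(ii)] $\rho=1/N$, where $N=2^\beta m$ with $\beta\ge1$ and $m$ odd;
\item[(iii)] after rescaling, $\D=\{0,a,2^t\ell,a+2^t\ell'\}$, where $a,\ell,\ell'$ are odd integers, $t\ge1$ and $\beta\nmid t$.
\end{enumerate}
Moreover, if $t=\beta k+r$ with $0<r<\beta$, then $(N,m^k\D,\LL_1\oplus\LL_2)$ is a product-form Hadamard triple with $\LL_1=\{0,N/2\}$ and $\LL_2=\{0,N/2^{r+1}\}$, and the modified {\L}aba-Wang conjecture holds for $\mu_{\rho,\D,{\bf p}}$.
\end{theorem}

We follow the numbering of the arXiv version of \cite{AHL2023}, where $\LL_1$ and $\LL_2$ are misprinted as $\{0,2\}$ and $\{0,N2^{r-1}\}$. Conversely, (i)--(iii) imply spectrality. This is a result of \cite{AL2023} and is not part of Theorem \ref{main}; we neither use nor reprove it.

\medskip

\noindent{\bf Outline of the proof of Theorem \ref{main}.} The steps, and their relation to earlier work, are as follows.
\begin{enumerate}
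\item[(1)] In Subsection \ref{sub-setup} we prove (i) and show that a spectrum gives a basis on the space of digit sequences. This result is due to Deng and Chen. On the line it has a short proof, which starts from the idea of Dutkay and Lai \cite{DL2014} of comparing translated pieces of $\mu$ through their Fourier coefficients.
\item[(2)] Subsection \ref{sub-levels} contains the source of the simplification, Lemma \ref{key}. Functions of one digit already serve as test functions in \cite[Section 4]{AHL2023}. Li \cite[Section 2]{Li2026} also multiplies them by partial exponentials, and estimates the coefficients as the position of the digit tends to infinity. We replace these estimates by one exact computation, valid at every position.
\item[(3)] In Section \ref{sec-real} a single triangle gives the form of $\D$. This replaces all of Section 3 and Case 1 of Section 4 in \cite{AHL2023}.
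\item[(4)] In Section \ref{sec-int} further triangles show that $\rho$ is rational and that $\beta\nmid t$. The passage from a rational to an integral $\rho^{-1}$ is not new. It is Dai's method \cite{D2012} in the form given by Li \cite[Lemma 3.3 and Proposition 3.4]{Li2026}, together with a bound on denominators as in \cite[Lemma 4.1]{Lu2026}. We include it in full.
\end{enumerate}

\subsection{Notation.}
We write $\mathbb O$ for the odd integers, $v_p$ for the $p$-adic valuation on $\Q$, and $\ZZ(f)$ for the set of real zeros of $f$. The Fourier transform is $\widehat\mu(\xi)=\int e^{-2\pi i\xi x}d\mu(x)$. For $u:\D\to\C$ we put
$$
\widehat u(\xi)=\frac1{\#\D}\sum_{d\in\D}u(d)e^{-2\pi i d\xi}.
$$
The choice $u=1$ gives the {\it mask function} $M=M_{\D}$. A translate of a spectrum is a spectrum, so we always take $0\in\Lambda$.

\section{Preliminaries}

In this section $\D$ is any finite set with $\min\D=0$ and $\#\D\ge3$, and $\Lambda$ is a spectrum of $\mu=\mu_{\rho,\D,{\bf p}}$.

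\subsection{The digit space.}\label{sub-setup}
Give $\Omega=\D^{\N}$ the product measure ${\bf p}^{\N}$, and let $X_1,X_2,\dots$ be the coordinates. Then $X=\sum_{k\ge1}\rho^kX_k$ has law $\mu$. Put $E_\lambda=e^{2\pi i\lambda X}$.

\begin{Prop}\label{decode}
The weights $p_d$ are equal, and $\{E_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\Omega)$.
\end{Prop}

\begin{proof}
For a word $I=d_1\cdots d_n$ let $\phi_I=\phi_{d_1}\circ\dots\circ\phi_{d_n}$ and $\mu_I=\mu\circ\phi_I^{-1}$. The measure $\mu$ is a convex combination, with positive coefficients, of the $\mu_I$ with $I\in\D^n$. So the densities $g_I=d\mu_I/d\mu$ exist and are bounded, and $\sum_dp_dg_d=1$. Identities between functions are meant $\mu$-a.e. They may be composed with $\phi_I$, because $\mu_I\ll\mu$.

For a Borel set $B$, Parseval's identity for $g_I{\bf 1}_{\phi_I(B)}$ reads
$$
\int_B g_I\circ\phi_I\,d\mu=\sum_{\lambda\in\Lambda}\Big|\int_Be^{-2\pi i\lambda\rho^nx}\,d\mu(x)\Big|^2 .
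$$
Hence $w_n:=g_I\circ\phi_I$ depends only on the length $n$ of $I$. It is positive, since $g_I>0$ holds $\mu_I$-a.e. The chain rule $g_{dI}=(g_I\circ\phi_d^{-1})\,g_d$ gives $w_1\circ\phi_I=w_{n+1}/w_n$ for every $I\in\D^n$. Consequently, for a constant $c$,
\begin{equation}\label{spread}
w_1=c\quad\mu_I\text{-a.e. for one word }I\quad\Longrightarrow\quad w_1=c\quad\mu\text{-a.e.}
\end{equation}

We show, for the digits $d$ in increasing order, that $w_1=1/p_d$ and that $\mu_d\perp\mu_{d'}$ for all $d'\ne d$. Let $I=0\cdots0$ be so long that the support of $\mu_{dI}$, which shrinks to $\rho d$, lies to the left of the support of each $\mu_{d'}$ with $d'>d$. For $d'<d$ we have $\mu_{dI}\ll\mu_d\perp\mu_{d'}$ by induction. So $\mu_{dI}$-a.e. all $g_{d'}$ with $d'\neq d$ vanish and $p_dg_d=1$. In other words, $w_1=1/p_d$ holds $\mu_I$-a.e., and by \eqref{spread} it holds $\mu$-a.e. Thus $\mu_d$-a.e. we have $p_dg_d=1$, and therefore $g_{d'}=0$ for $d'\ne d$. This completes the induction.

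In particular the weights are equal. The mutually singular measures $\mu_d$ are the laws of $X$ given $X_1=d$, so $X_1$ is almost surely a Borel function of $X$. Applying this to $\rho^{-1}X-X_1$ and iterating, we get the same for every $X_k$. Hence the isometry $f\mapsto f(X)$ maps $L^2(\mu)$ onto $L^2(\Omega)$.
\end{proof}

\subsection{Levels of the zeros.}\label{sub-levels}
We now have $\widehat\mu(\xi)=\prod_{k\ge1}M(\rho^k\xi)$. Define the set of {\it levels} of $\xi$ by
$$
S(\xi)=\{k\ge1:M(\rho^k\xi)=0\}.
$$
Note that $S(0)=\emptyset$ and $S(-\xi)=S(\xi)$. Since $M(\rho^k\xi)=1+O(\rho^k)$, a product of any collection of these factors vanishes only if one of them does. By orthogonality,
\begin{equation}\label{orth}
S(\lambda-\lambda')\ne\emptyset\quad\text{for all distinct }\lambda,\lambda'\in\Lambda.
\end{equation}
Let $u:\D\to\C$ satisfy $\widehat u(0)=0$, and let $\lambda\in\Lambda$. By independence,
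$\langle u(X_k),E_\lambda\rangle=\widehat u(\rho^k\lambda)\prod_{j\ne k}M(\rho^j\lambda)$.
If this is nonzero, then $\lambda\ne0$, so $S(\lambda)\neq\emptyset$ by \eqref{orth}. Therefore
\begin{equation}\label{one}
\langle u(X_k),E_\lambda\rangle\ne0\quad\Longrightarrow\quad \widehat u(\rho^k\lambda)\ne0\ \text{ and }\ S(\lambda)=\{k\}.
\end{equation}

\begin{Lem}\label{key}
Let $k\ge1$ and $\gamma\in\Lambda$, and let $u:\D\to\C$ be nonzero with $\widehat u(0)=0$. Then there is $\lambda\in\Lambda$ such that
$$
\widehat u(\rho^k\lambda)\ne0,\qquad S(\lambda)=\{k\},\qquad S(\lambda-\gamma)\subset S(\gamma)\cup\{k\}.
$$
\end{Lem}

\begin{proof}
Let $J=S(\gamma)\cup\{k\}$, $F=u(X_k)$ and $G=F\prod_{j\notin J}e^{2\pi i\gamma\rho^jX_j}$. By independence,
$$
\langle F,G\rangle=\|F\|^2\prod_{j\notin J}M(\rho^j\gamma)\ne0 .
$$
By Parseval's identity, some $\lambda\in\Lambda$ has both $\langle F,E_\lambda\rangle\ne0$ and $\langle G,E_\lambda\rangle\ne0$. The first two assertions follow from \eqref{one}. The third holds because $\langle G,E_\lambda\rangle$ contains the factor $\prod_{j\notin J}M(\rho^j(\lambda-\gamma))$.
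\end{proof}

\begin{Cor}\label{triangle}
For every $k\ge1$ there are $\gamma,\lambda\in\Lambda$ with
$$
S(\gamma)=S(\lambda)=S(\lambda-\gamma)=\{k\}.
$$
In particular $\rho^k\gamma$, $\rho^k(\lambda-\gamma)$ and $-\rho^k\lambda$ are zeros of $M$ with sum $0$.
\end{Cor}

\begin{proof}
Lemma \ref{key} provides $\gamma\in\Lambda$ with $S(\gamma)=\{k\}$. As $\#\D\ge3$, there is $u\ne0$ with $\widehat u(0)=\widehat u(\rho^k\gamma)=0$. Apply the lemma to this $\gamma$ and $u$. The resulting $\lambda$ differs from $\gamma$ because $\widehat u(\rho^k\lambda)\neq0$, so $S(\lambda-\gamma)=\{k\}$ by \eqref{orth}.
\end{proof}

\section{Real digits}\label{sec-real}

In this section and the next, the hypotheses of Theorem \ref{main} are in force and $\Lambda$ is a spectrum. Statement (i) is contained in Proposition \ref{decode}. We turn to the digits.

\begin{theorem}\label{digits}
After rescaling, $\D=\{0,a,2^t\ell,a+2^t\ell'\}$ with $a,\ell,\ell'$ positive odd integers and $t\ge1$.
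\end{theorem}

As in \cite{FHL2015,AHL2023}, we start from the fact that four complex numbers of modulus one with sum zero form two opposite pairs. (Their reciprocals also have sum zero, so the monic quartic with these roots is even.) There are three ways to split $\D$ into two pairs. Index them by $i=0,1,2$ and put
$$
\ZZ_i=\{z\in\R:2(d-d')z\in{\mathbb O}\text{ for both pairs }\{d,d'\}\text{ of the $i$-th splitting}\}.
$$
Then $\ZZ(M)=\ZZ_0\cup\ZZ_1\cup\ZZ_2$ and $\ZZ_i=-\ZZ_i$. If $x,y,z$ are zeros of $M$ with sum $0$, then
\begin{equation}\label{third}
x,y\in\ZZ_i\quad\Longrightarrow\quad z\in\ZZ_j\ \text{ for both }j\ne i.
\end{equation}
Indeed, $d\mapsto e^{-2\pi idz}$ is then constant on each pair of the $i$-th splitting, and the two constants are opposite because $M(z)=0$.

\begin{proof}[Proof of Theorem \ref{digits}]
Corollary \ref{triangle} gives three zeros with sum $0$. Either they lie in three different sets $\ZZ_i$, or \eqref{third} applies. In both cases no $\ZZ_i$ is empty. So in every splitting, the ratio of the two differences is a quotient of odd integers.

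Let $s_1,s_2,s_3>0$ be the successive gaps in $\D$. Then $s_3/s_1$ and $(s_1+s_2+s_3)/s_2$ are rational, hence so is $s_2/s_1$. We may therefore rescale so that $\D\subset\Z$ and $\gcd\D=1$. Both parities occur in $\D$, and in every splitting the two differences have the same $2$-adic valuation. Hence no digit is alone in its parity class. Splitting $\D$ into its two even and its two odd digits gives the stated form.
\end{proof}

\section{Integer digits}\label{sec-int}

Let $\D$ be as in Theorem \ref{digits}, and let $i=0$ denote the splitting by parity. By the definition of $\ZZ_i$, there is an integer $L\ge1$ with $L\ZZ(M)\subset\Z$, and
\begin{equation}\label{val}
v_2(z)=-1-t\quad(z\in\ZZ_0),\qquad v_2(z)=-1\quad(z\in\ZZ_1\cup\ZZ_2).
\end{equation}
The next theorem completes (ii) and (iii).

\begin{theorem}\label{ratio}
The number $N=\rho^{-1}$ is an even integer, and $\beta=v_2(N)$ does not divide $t$.
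\end{theorem}

\subsection{Proof that $\rho^{-1}$ is an integer.}
Put $b=\rho^{-1}$. By Lemma \ref{key}, used twice, there are $\gamma,\lambda\in\Lambda$ with $S(\gamma)=\{1\}$, $S(\lambda)=\{2\}$ and $S(\lambda-\gamma)\subset\{1,2\}$. Thus $\gamma\in b\Q$ and $\lambda\in b^2\Q$ are nonzero, and $\lambda-\gamma\in b\Q\cup b^2\Q$ by \eqref{orth}. So $\lambda$ or $\gamma$ lies in $b\Q\cap b^2\Q$, and $b$ is rational. Write $b=P/Q$ in lowest terms.

The following estimate goes back to Kershner \cite{K1936} for Bernoulli convolutions; see also \cite{D2012,GM2017}.

\begin{Lem}\label{decay}
If $Q\ge2$, then $\widehat\mu(\xi)=O((\log|\xi|)^{-c})$ as $|\xi|\to\infty$, for some $c>0$.
\end{Lem}

\begin{proof}
Since $0,a\in\D$, there is $\theta\in(0,1)$ such that $|M(x)|\le\theta$ whenever $\operatorname{dist}(ax,\Z)\ge1/(2P)$. Write $a|\xi|=b^ny$ with $n\in\N$ and $1\le y<b$. Call $j$ {\it far} if $\operatorname{dist}(b^jy,\Z)\ge1/(2P)$. Each far $j\in[0,n)$ contributes a factor of modulus at most $\theta$ to $\widehat\mu(\xi)$.

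Fix an integer $h$ with $Q^{h-1}>2b^2$. For each $i\ge1$, some $j\in[i,hi]$ is far. Otherwise the integers $y_j$ nearest to $b^jy$ satisfy $|Qy_{j+1}-Py_j|<1$, hence $Qy_{j+1}=Py_j$, for $i\le j<hi$. Then $Q^{(h-1)i}$ divides $y_i$, although $1\le y_i\le2b^{i+1}<Q^{(h-1)i}$. Letting $i$ run through the powers of $h+1$, we obtain $|\widehat\mu(\xi)|\le\theta^{\lfloor\log_{h+1}n\rfloor}$.
\end{proof}

\begin{Prop}
$Q=1$.
\end{Prop}

\begin{proof}
We first bound the denominators in $\Lambda\subset\Q$. Let $p$ be a prime dividing $P$. If $k\in S(\xi)$, then $L\xi\in b^k\Z$, so $k\le v_p(L\xi)$. Fix $\gamma\in\Lambda\setminus\{0\}$ and let $K=v_p(L\gamma)$. By \eqref{orth}, every $\xi\in\Lambda-\Lambda$ with $v_p(L\xi)\le K$ has a level $k\le K$, so $Q^KL\xi\in\Z$. This applies to $\gamma$ and, for each $\lambda\in\Lambda$, to at least one of $\lambda$ and $\lambda-\gamma$. Replacing $L$ by $Q^KL$, we may therefore assume $L\Lambda\subset\Z$. Since $\Z\cap b^k\Z=P^k\Z$, we get
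\begin{equation}\label{large}
\xi\in\Lambda-\Lambda,\quad k\in S(\xi)\quad\Longrightarrow\quad L|\xi|\ge P^k.
\end{equation}

Suppose that $Q\ge2$. Choose $\kappa>1$ with $b^\kappa<P$, and for $j\ge0$ put
$$
\Gamma_j=\{\lambda\in\Lambda:P^{\kappa^j}\le L|\lambda|<P^{\kappa^{j+1}}\},\qquad n_j=\lceil\kappa^{j+1}\rceil .
$$
Distinct $\lambda,\lambda'\in\Gamma_j$ satisfy $L|\lambda-\lambda'|<P^{n_j+1}$, so $\lambda-\lambda'$ has a level at most $n_j$ by \eqref{orth} and \eqref{large}. Hence the truncated exponentials
$$
E_\lambda'=\prod_{k\le n_j}e^{2\pi i\lambda\rho^kX_k},\qquad\lambda\in\Gamma_j,
$$
are orthonormal. For $\lambda\in\Gamma_j$ we also have $|\rho^{n_j}\lambda|\ge(Lb)^{-1}(P/b^\kappa)^{\kappa^j}$. By Lemma \ref{decay}, $|\widehat\mu(\rho^{n_j}\lambda)|\le C\kappa^{-cj}$ with $C$ independent of $j$ and $\lambda$.

Now let $F=u(X_k)$, where $\widehat u(0)=0$, $\|F\|=1$ and $k=\lceil\kappa^i\rceil$ for some $i\in\N$. By \eqref{one} and \eqref{large}, the coefficients of $F$ vanish outside $\bigcup_{j\ge i}\Gamma_j$. For $j\ge i$ we have $n_j\ge k$, so independence and Bessel's inequality give
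$$
1=\sum_{j\ge i}\sum_{\lambda\in\Gamma_j}|\langle F,E'_\lambda\rangle|^2\,|\widehat\mu(\rho^{n_j}\lambda)|^2\le C^2\sum_{j\ge i}\kappa^{-2cj}.
$$
This is false for large $i$.
\end{proof}

\subsection{Proof of the $2$-adic conditions.}
If $N=\rho^{-1}$ were odd, then $N\ZZ(M)\subset\ZZ(M)$, so $2\in S(\xi)$ would imply $1\in S(\xi)$. But Lemma \ref{key} gives $\lambda$ with $S(\lambda)=\{2\}$. Hence $N$ is even, and the definition of $\ZZ_i$ shows that
\begin{equation}\label{absorb}
N^k\ZZ_i\pm N^j\ZZ_i\subset N^k\ZZ_i\qquad(j>k).
\end{equation}

Suppose that $t=\beta s$ for an integer $s\ge1$. Among three nonzero rationals with sum $0$, the least $2$-adic valuation occurs exactly twice. So by \eqref{val} and \eqref{third}, two of the three zeros in Corollary \ref{triangle} lie in $\ZZ_0$ and the third lies in $\ZZ_1\cap\ZZ_2$.

Take $k=1$ in the corollary. Then two points of $\Lambda$ have a difference that lies in $N(\ZZ_1\cap\ZZ_2)$ and has $1$ as its only level. Translate $\Lambda$ so that one of them is $0$, and apply the corollary to the new spectrum with $k=s+1$. At least one of the two points it provides lies in $N^{s+1}\ZZ_0$. We thus have $\lambda,\gamma\in\Lambda$ with
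$$
\lambda\in N(\ZZ_1\cap\ZZ_2),\quad S(\lambda)=\{1\},\qquad\gamma\in N^{s+1}\ZZ_0,\quad S(\gamma)=\{s+1\}.
$$
By \eqref{val}, $v_2(\lambda)=v_2(\gamma)=\beta-1$, so $v_2(\lambda-\gamma)>\beta-1$. By \eqref{orth}, $\lambda-\gamma\in N^j\ZZ_i$ for some $i$ and $j$.

If $i=0$, then \eqref{val} gives $j>s+1$, and \eqref{absorb} gives $\lambda\in N^{s+1}\ZZ_0$. This contradicts $S(\lambda)=\{1\}$. If $i\ne0$, then $j>1$ and $\gamma\in N\ZZ_i$, which contradicts $S(\gamma)=\{s+1\}$. Theorem \ref{ratio} is proved.\qed

\subsection{Proof of the last assertion of Theorem \ref{main}.}
This is a direct check, as in \cite[Subsection 4.1]{AHL2023}. Write $N=2^\beta m$ and $t=\beta k+r$ with $0<r<\beta$. Put $\A=\{0,am^k\}$, $\B_0=\{0,2^r\ell\}$ and $\B_{am^k}=\{0,2^r\ell'\}$. Then
$$
{\mathcal C}:=m^k\D=\bigcup_{x\in\A}(x+N^k\B_x).
$$
The mask $M_\A$ vanishes at $\pm\frac12$, and each $M_{\B_x}$ vanishes on $2^{-r-1}{\mathbb O}$. The sets $\LL_1$ and $\LL_2$ consist of integers since $r<\beta$. Every nonzero difference in $N^{-1}(\LL_1\oplus\LL_2)$ lies in $\{\pm\frac12\}\cup2^{-r-1}{\mathbb O}$ since $r>0$. As $M_{\A\oplus\B_x}=M_\A M_{\B_x}$, all the triples in Definition \ref{def-product} are Hadamard triples.

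The conjecture asks for exponent one. If $k=0$, then $M_\D$ vanishes on the same differences. So $(N,\D,\LL_1\oplus\LL_2)$ is a Hadamard triple, which is a product form with all $\B_x$ replaced by $\{0\}$. If $k\ge1$, then
$$
\sum_{j=0}^{k-1}N^j{\mathcal C}=\bigcup_{(x_j)\in\A^k}\Big(\sum_{j=0}^{k-1}N^jx_j+N^k\sum_{j=0}^{k-1}N^j\B_{x_j}\Big).
$$
This is a product form with base $N^k$ and exponent one, because Hadamard triples $(N,{\mathcal E}_j,\LL)$, $0\le j<k$, always combine into a Hadamard triple $(N^k,\sum_jN^j{\mathcal E}_j,\sum_jN^j\LL)$. Indeed, the sums are direct, since each of ${\mathcal E}_j$ and $\LL$ has distinct residues modulo $N$. And if two elements of $\sum_jN^j\LL$ first differ at $j=i$, the factor of the mask coming from ${\mathcal E}_{k-1-i}$ vanishes at $N^{-k}$ times their difference. The proof of Theorem \ref{main} is complete.\qed

\section{Concluding remark}

Corollary \ref{triangle} holds for any number of digits from three on, and its last assertion does not involve the value of $\rho$. So if no three zeros of $M_\D$, repetitions allowed, have sum $0$, then $\mu_{\rho,\D,{\bf p}}$ is not spectral for any $\rho$ and ${\bf p}$. We illustrate this with the digit set left open at the end of \cite{AHL2023}. Five-element integer digit sets are studied in \cite{Five2026}, and we claim no priority for the conclusion.

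\begin{example}
Let $\D=\{0,1,3,5,6\}$ and $x=2\cos2\pi\xi$. Then
$$
5e^{6\pi i\xi}M_\D(\xi)=x^3+x^2-3x-1.
$$
This cubic changes sign on each of $(-3,-2)$, $(-1,0)$ and $(\sqrt2,2)$. Hence $\ZZ(M_\D)=\{\pm z_1,\pm z_2\}+\Z$ with $0<z_1<\frac18$ and $\frac14<z_2<\frac13$. A sum of three terms from $\{\pm z_1,\pm z_2\}$ has absolute value less than $1$, and it is nonzero because $z_2>2z_1$. So no $\mu_{\rho,\D,{\bf p}}$ is spectral.
\end{example}

\end{document}
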